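\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Permanents and Products of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan and Parrilo proposed an analogue of van der Waerden's conjecture for
positive semi-definite matrices. Its open half states that if $A$ is the Gram
matrix of $u_1,\dots,u_n\in\C^d$, then some vector $v$ of norm $\sqrt n$
satisfies
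\[
\prod |\la v,u_j\ra|^2\geq \per A .
\]
We prove this conjecture and determine the cases of equality. We also show that
for real vectors, $v$ may be chosen real.

There are two proofs, both based on inverse eigenvectors. The first gives a
sharp Cauchy estimate for mixed derivatives of entire functions. The second
gives a sharp upper bound for all mixed absolute moments of positive order of a
real or complex Gaussian vector. As an application, Pate's conjectured
inequality for $\per(A\otimes J_k)$ holds whenever $k$ is large in terms of $n$.
\end{abstract}

Let $\K$ be $\R$ or $\C$, let $u_1,\dots,u_n$ be unit vectors in $\K^d$, and let
$A$ be their Gram matrix. Put
\[
r_\K(A)=\max\Big\{\prod_{j=1}^n|\la v,u_j\ra|^2:\ v\in\K^d,\ |v|^2=n\Big\}.
\]
The polarization inequality says that $r_\K(A)\geq1$, and an inequality of
Marcus says that $\per A\geq 1$. Our subject is the estimate that links the two:
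\[
\per A\leq r_\K(A).
\]
Section~\ref{hist} reviews the problem and lists the results, and
Section~\ref{inv} collects the facts about inverse eigenvectors that we need. In
Section~\ref{torus} we settle the complex case by deforming the torus in
Cauchy's formula. Section~\ref{imag} contains an exact identity for Gaussian
moments of imaginary order. In Section~\ref{mom} it is turned into a bound for
moments of positive order, which settles the real case. The last two sections
contain the application to Pate's conjecture and some remarks.

\section{History}\label{hist}

Inner products are linear in the first variable, and $A_{jk}=\la u_k,u_j\ra$.
Throughout, $Z$ is a standard Gaussian vector in $\K^d$, normalised so that the
variables $X_j=\la Z,u_j\ra$ satisfy $\E|X_j|^2=1$. For $\K=\C$, Wick's formula
reads
\begin{equation}\label{wick}
\per A=\E\prod|X_j|^2 .
\end{equation}
Arias-de-Reyna \cite{arias} used this identity to prove the complex polarization
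inequality, and Frenkel \cite{frenkel} carried the method over to the real case,
with a loss in the constant.

Yuan and Parrilo \cite{yp} studied $r_\C(A)$ in connection with the
approximation of permanents, following the work of Anari, Gurvits, Oveis Gharan
and Saberi \cite{aggs}. They posed the following problem.

\begin{conj}[Yuan, Parrilo]\label{ypconj}
Every positive semi-definite Hermitian $n\times n$ matrix $A$ satisfies
\[
\frac{n!}{n^n}\,r_\C(A)\leq\per A\leq r_\C(A).
\]
\end{conj}

Each term is homogeneous of degree $2$ in each $u_j$, so nothing is lost by
working with unit vectors. If $A$ is scaled so that $r_\C(A)=1$, the bounds
become those for doubly stochastic matrices. The lower estimate is known: it is
the Cauchy--Schwarz inequality for the symmetric product of the $u_j$ and a
tensor power of $v$. The problem lies in the upper estimate. Yuan and Parrilo
observed that it would follow from an older conjecture (see also \cite{zhang}),
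in which $J_k$ is the $k\times k$ all-one matrix.

\begin{conj}[Pate]\label{pateconj}
For every positive semi-definite $n\times n$ matrix $A$ and every $k\geq1$,
\begin{equation}\label{pate}
\per(A\otimes J_k)\geq (k!)^n(\per A)^k .
\end{equation}
\end{conj}

The earlier general estimates known to us lose an exponential factor. The
semi-definite relaxation of \cite{aggs,yp} gives
$\per A\leq e^{\gamma n}r_\C(A)$, where $\gamma$ is Euler's constant. Writing
(\ref{wick}) in polar coordinates on the span of the $u_j$, and bounding the
spherical average by the maximum, gives $\per A\leq(4/e)^n r_\C(A)$.

The real polarization problem was solved in 2026 by Mart\'inez and Ortega-Moreno
\cite{mo}. Galicer, Ortega-Moreno and Pinasco \cite{gop} added weights, Ambrus
\cite{ambiso,ambel} gave generalisations and an elementary proof, and Ouimet and
Greaves \cite{og} proved the Gaussian product inequality
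\begin{equation}\label{gpi}
\E\prod|X_j|^{a_j}\geq\prod\E|X_j|^{a_j}\qquad(a_j>0).
\end{equation}
These theorems compare a given system with the orthonormal one.
Conjecture~\ref{ypconj} asks for more: it compares two quantities that both grow
as the system moves away from orthonormality. We prove it over both fields.

\begin{theorem}\label{main}
Let $A$ be the Gram matrix of the unit vectors $u_1,\dots,u_n\in\K^d$. Then
\[
\per A\leq r_\K(A),
\]
with equality if and only if the vectors are orthonormal.
\end{theorem}

Since $r_\R(A)\leq r_\C(A)$ for real $A$, the real case is stronger than what
was conjectured. Each of our two proofs yields a more general statement. In the
first one, $\partial_u$ is the complex derivative in the direction $u$.

\begin{theorem}\label{deriv}
For any $u_1,\dots,u_n\in\C^d$ and any entire function $f$ on $\C^d$,
\[
|\partial_{u_1}\cdots\partial_{u_n}f(0)|\leq
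\max_{|z|^2=n}\Big|f(z)\prod_{j=1}^n\la z,u_j\ra\Big|.
\]
In particular, for any $w_1,\dots,w_n\in\C^d$,
\begin{equation}\label{bil}
\big|\per\big(\la u_j,w_k\ra\big)_{j,k}\big|\leq
\max_{|z|^2=n}\prod_{j=1}^n|\la z,u_j\ra\la z,w_j\ra| .
\end{equation}
\end{theorem}

The second one is a sharp converse of (\ref{gpi}).

\begin{theorem}\label{moments}
Let $u_1,\dots,u_n\in\K^d$ be unit vectors, let $a_1,\dots,a_n>0$, and put
\[
a=\sum a_j,\qquad
M=\max_{v\in\K^d,\ |v|^2=a}\ \prod_{j=1}^n
\Big(\frac{|\la v,u_j\ra|}{\sqrt{a_j}}\Big)^{a_j}.
\]
Then
\[
\E\prod|X_j|^{a_j}\leq M\prod\E|X_j|^{a_j},
\]
with equality if and only if the vectors are orthonormal.
\end{theorem}

\begin{cor}\label{patecor}
For every $n$ there is a number $k_0(n)$ such that \eqref{pate} holds for all
positive semi-definite $n\times n$ matrices and all $k\geq k_0(n)$.
\end{cor}

The starting point of both proofs is the approach of Ambrus's thesis
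\cite[Section~1.5]{thesis}, which develops ideas of Ball \cite{ball} and is
related to \cite{llr}. There, the critical points of a product of linear forms
are identified with the \emph{inverse eigenvectors} of the Gram matrix, and a
non-singular real Gram matrix has exactly one of these in each orthant. In the
first proof we attach an inverse eigenvector to every vector of phases, and we
integrate over the resulting torus. In the second, we combine the known
summation formula for inverse eigenvectors with the Fourier transform and with
complex analysis in the exponent.

\section{Inverse eigenvectors}\label{inv}

In this section $S$ is a real, symmetric, positive definite $n\times n$ matrix.
Quotients and powers of vectors are taken coordinate-wise. For $c\in(0,\infty)^n$
and $b\in\R^n$, consider the system
\begin{equation}\label{system}
x_j\,(Sx+b)_j=c_j\qquad(j=1,\dots,n).
\end{equation}
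When $b=0$ and all $c_j=1$, its solutions are the inverse eigenvectors of $S$.

The two lemmas below are known, and we include the proofs for completeness.
Identity (\ref{ej}) is the form of the Euler--Jacobi theorem that underlies
\cite{mo,gop,og}; for related statements see \cite{af,ambiso,ambel}. Its use as
a change of variables in Gaussian integrals is taken from \cite{og}.

\begin{lemma}\label{orthant}
The system \eqref{system} has exactly one solution in each open orthant, and
this solution depends smoothly on $S$, $b$ and $c$. Moreover, writing $y=Sx+b$,
\begin{equation}\label{ej}
\sum_x \frac1{\det\big(I+\diag(c/y^2)\,S\big)}=1,
\end{equation}
where the sum runs over the $2^n$ solutions.
\end{lemma}

\begin{proof}
The solutions are the critical points of
$\frac12x^\top Sx+b^\top x-\sum c_j\log|x_j|$. On each orthant this function has
a positive definite Hessian, and it tends to infinity both at the boundary and
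at infinity. This gives existence and uniqueness. Smoothness follows from the
implicit function theorem.

For a solution $x'$, with $y'=Sx'+b$, define
\[
\Delta_{x'}(x)=\det\big(\diag(y')+\diag(x)S\big).
\]
This polynomial has degree at most one in each $x_j$. If $x\neq x'$ is another
solution, then the matrix annihilates $x-x'$, because
\[
y'_j(x_j-x'_j)+x_j(y_j-y'_j)=x_jy_j-x'_jy'_j=0.
\]
Hence $\Delta_{x'}(x)=0$. On the other hand,
\[
\Delta_{x'}(x')=\det\big(I+\diag(c/y'^2)S\big)\prod y'_j\neq0 .
\]
So the $2^n$ polynomials $\Delta_{x'}/\Delta_{x'}(x')$ form a Lagrange basis of
the $2^n$-dimensional space of multi-affine polynomials. Their sum is therefore
identically $1$, and evaluating it at $x=0$ gives (\ref{ej}).
\end{proof}

\begin{lemma}\label{boole}
If $X$ is a centred real Gaussian vector with covariance matrix $S$, then for
every $c\in(0,\infty)^n$,
\begin{equation}\label{soft}
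\E\exp\Big(-\tfrac12\,(c/X)^\top S\,(c/X)\Big)=e^{-\sum c_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(y)=y-S(c/y)$. The equation $\Phi(y)=b$ says that $x=c/y$ solves
(\ref{system}). By Lemma~\ref{orthant}, $\Phi$ maps each open orthant
diffeomorphically onto $\R^n$, and the reciprocals of the Jacobians at the $2^n$
preimages of any point add up to $1$. Thus $\int g(\Phi(y))\,dy=1$, where $g$ is
the density of $X$. Expanding the quadratic form gives
\[
g(\Phi(y))=g(y)\exp\Big(\sum c_j-\tfrac12\,(c/y)^\top S\,(c/y)\Big),
\]
and (\ref{soft}) follows.
\end{proof}

\section{The complex case}\label{torus}

Cauchy's formula expresses the mixed derivative as an average over points
$\sum x_ju_j$, where $x$ runs over a torus. On a torus with fixed radii, the
norm of these points varies with the phases. We shall let the radii depend on
the phases so that the norm becomes constant. The Jacobian of this deformation
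will turn out to be exactly of the size that we can afford.

\begin{proof}[Proof of Theorem~\ref{deriv}]
We may assume that the $u_j$ are linearly independent. Indeed, replace $u_j$ by
$(u_j,\delta e_j)\in\C^{d+n}$, and regard $f$ as independent of the new
coordinates. The left hand side does not change. As $\delta\to0$, the right hand
side tends to the maximum of $|f(z)\prod\la z,u_j\ra|$ over the ball
$|z|^2\leq n$ of $\C^d$, which is attained on the sphere.

For $\theta\in(\R/2\pi\mathbb Z)^n$, the real matrix with entries
$\operatorname{Re}(e^{-i\theta_j}A_{jk}e^{i\theta_k})$ is symmetric and positive
definite. By Lemma~\ref{orthant}, it has a unique positive inverse eigenvector
$(e^{\rho_1},\dots,e^{\rho_n})$, and $\rho$ is a smooth function of $\theta$.
Put
\[
x_j=e^{\rho_j+i\theta_j},\qquad z=\sum x_ju_j,\qquad
N_{jk}=\bar x_jA_{jk}x_k .
\]
The matrix $N$ is Hermitian and positive definite. Write $N=R+iT$ with real $R$
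and $T$. By the choice of $\rho$, every row sum of $R$ equals $1$. Hence the row
sums of $N$ have the form
\begin{equation}\label{kappa}
\kappa_j=\bar x_j\la z,u_j\ra=1+i\tau_j,\qquad\tau_j\in\R,
\end{equation}
and $|z|^2=\sum_{j,k}N_{jk}=n$.

Next, we compute the Jacobian. We have
\[
dN_{jk}=N_{jk}\,(d\rho_j-i\,d\theta_j+d\rho_k+i\,d\theta_k).
\]
Differentiating the equations $\operatorname{Re}\sum_kN_{jk}=1$, we therefore
obtain
\[
(I+R)\,d\rho=(T-\diag(\tau))\,d\theta .
\]
With $K=\diag(\kappa)$, this yields
\begin{equation}\label{jac}
d\rho+i\,d\theta=i\,(I+R)^{-1}(K+\bar N)\,d\theta .
\end{equation}

The form
\[
f\Big(\sum x_ju_j\Big)\,\frac{dx_1\wedge\dots\wedge dx_n}{x_1^2\cdots x_n^2}
\]
is closed on $(\C\setminus\{0\})^n$. Our torus $\theta\mapsto x(\theta)$ is
homotopic there to the standard one, through the tori $e^{s\rho+i\theta}$ with
$0\leq s\leq1$. Cauchy's formula and (\ref{jac}) now give
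\begin{equation}\label{cauchy}
\partial_{u_1}\cdots\partial_{u_n}f(0)=\frac1{(2\pi)^n}\int
f(z)\,\frac{\kappa_1\cdots\kappa_n}{x_1\cdots x_n}\,
\frac{\det(I+K^{-1}\bar N)}{\det(I+R)}\,d\theta .
\end{equation}
By (\ref{kappa}), the first fraction has modulus $\prod|\la z,u_j\ra|$. It
remains to show that the second one has modulus at most $1$.

The principal minors of $\bar N$ are positive, and $|\kappa_j|\geq1$. Expanding
the determinant in principal minors, we see that
\[
|\det(I+K^{-1}\bar N)|\leq\det(I+\bar N).
\]
Further, $I+R$ is the average of the positive definite matrices $I+N$ and
$I+\bar N$, whose determinants are equal. By the concavity of $\log\det$,
\[
\det(I+\bar N)\leq\det(I+R).
\]
This proves the first assertion. For (\ref{bil}), take
$f(z)=\prod\la z,w_k\ra$.
\end{proof}

The choice $w_j=u_j$ in (\ref{bil}) proves Conjecture~\ref{ypconj}.

\section{Imaginary moments}\label{imag}

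For real vectors there are no phases to move, and we need a different argument.
In this section $X$ is a centred real Gaussian vector whose coordinates have
positive variance. For $J\subset\{1,\dots,n\}$ and $s\in\C^n$, let
\[
G_J(s)=\E\Big[\prod_{j=1}^n|X_j|^{s_j}\prod_{j\in J}\sgn X_j\Big],
\]
whenever the expectation exists. Since $X$ and $-X$ have the same law, $G_J=0$
when $|J|$ is odd. For imaginary $s$, these moments obey an identity of Parseval
type.

\begin{theorem}\label{parseval}
For every $t\in\R^n$,
\begin{equation}\label{pars}
\sum_{|J|\ \mathrm{even}}|G_J(it)|^2\,
\prod_{j\in J}\sinh\frac{\pi t_j}2\,\prod_{j\notin J}\cosh\frac{\pi t_j}2=1 .
\end{equation}
\end{theorem}

\begin{proof}
First assume that the covariance matrix $S$ is non-singular, and let
$0<\operatorname{Re}s_j<1$ for every $j$. Multiply (\ref{soft}) by
$\prod c_j^{s_j-1}$ and integrate over $c\in(0,\infty)^n$. Applying Tonelli's
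theorem with the exponents $\operatorname{Re}s_j$ shows that the double integral
converges absolutely.

For fixed $X$, substitute $c_j=x_jX_j$. Then $x$ runs over the orthant that
contains $X$, whose indicator function is
\[
2^{-n}\sum_J\prod_{j\in J}\sgn x_j\,\sgn X_j .
\]
We obtain
\begin{equation}\label{period}
\prod\Gamma(s_j)=2^{-n}\sum_JG_J(s)\,H_J(s),
\end{equation}
where
\[
H_J(s)=\int_{\R^n}\prod_{j=1}^n|x_j|^{s_j-1}\prod_{j\in J}\sgn x_j\;
e^{-x^\top Sx/2}\,dx .
\]

The crucial point is that $e^{-x^\top Sx/2}=\E e^{i\la x,X\ra}$, so that $H_J$
is again a moment of $X$. To see this, insert the factor $e^{-\delta\sum|x_j|}$
into the integral and exchange the order of integration. In one variable, for
$\eta\in\{0,1\}$ and real $y\neq0$,
\[
\int_\R|x|^{s-1}(\sgn x)^\eta e^{ixy-\delta|x|}\,dx
=\Gamma(s)\big[(\delta-iy)^{-s}+(-1)^\eta(\delta+iy)^{-s}\big].
\]
The bracket is bounded by $C_s|y|^{-\operatorname{Re}s}$, uniformly in
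$\delta>0$. As $\delta\to0$, it tends to
\[
2\cos\frac{\pi s}2\,|y|^{-s}\quad(\eta=0),\qquad\qquad
2i\sin\frac{\pi s}2\,|y|^{-s}\sgn y\quad(\eta=1).
\]
Since $S$ is non-singular and $\operatorname{Re}s_j<1$, the variable
$\prod|X_j|^{-\operatorname{Re}s_j}$ is integrable. By dominated convergence,
\[
H_J(s)=2^n\,G_J(-s)\prod_{j=1}^n\Gamma(s_j)
\prod_{j\in J}i\sin\frac{\pi s_j}2\prod_{j\notin J}\cos\frac{\pi s_j}2 .
\]
Substituting this into (\ref{period}), the Gamma factors cancel:
\[
1=\sum_JG_J(s)\,G_J(-s)
\prod_{j\in J}i\sin\frac{\pi s_j}2\prod_{j\notin J}\cos\frac{\pi s_j}2 .
\]
Now let $s\to it$, again by dominated convergence. We have
$G_J(-it)=\overline{G_J(it)}$ and $i\sin(i\pi t_j/2)=-\sinh(\pi t_j/2)$. Only
sets of even size contribute, so the minus signs cancel, and (\ref{pars})
follows.

If $S$ is singular, apply the result to $X+\delta Y$, where $Y$ is an
independent standard Gaussian vector, and let $\delta\to0$. The integrands in
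$G_J(it)$ are bounded and converge almost surely, because the $X_j$ are almost
surely non-zero.
\end{proof}

Relation (\ref{period}) is similar in spirit to the twisted period relations of
Cho and Matsumoto \cite{cm}. What we need from (\ref{pars}) is that all of its
terms are non-negative when the $t_j$ have the same sign.

\section{Moments of positive order}\label{mom}

We now vary the exponents along a complex line. On the imaginary axis, the
moments are controlled by Theorem~\ref{parseval}, while their growth is governed
by the maximum of the product.

\begin{proof}[Proof of Theorem~\ref{moments}]
For orthonormal vectors the $X_j$ are independent, and $M=1$ by the weighted
inequality between the arithmetic and geometric means. So equality holds in this
case. We have to prove the inequality, and to show that equality forces
orthonormality.

\medskip
\emph{The case $\K=\R$.} A standard real Gaussian variable $\xi$ satisfies
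\[
\E|\xi|^s=\frac{2^{s/2}}{\sqrt\pi}\,\Gamma\Big(\frac{s+1}2\Big)
\qquad(\operatorname{Re}s>-1).
\]
This never vanishes, and $|\E|\xi|^{it}|^2=1/\cosh(\pi t/2)$ for real $t$. Hence
the function
\[
F(\zeta)=\frac{\E\prod|X_j|^{a_j\zeta}}{\prod\E|X_j|^{a_j\zeta}}
\]
is holomorphic for $\operatorname{Re}\zeta>0$ and continuous for
$\operatorname{Re}\zeta\geq0$. Our aim is to show that $F(1)\leq M$.

Apply (\ref{pars}) with $t_j=a_jt$, where $t\in\R$. All terms are non-negative,
and the one belonging to $J=\emptyset$ is $|F(it)|^2$. Therefore
\begin{equation}\label{axis}
|F(it)|\leq1 .
\end{equation}

Let $Q(v)=\prod|\la v,u_j\ra|^{a_j}$, and let $\sigma$ be the uniform
probability measure on $S^{d-1}$. In polar coordinates,
\[
F(\zeta)=\frac{\pi^{n/2}}{\Gamma(d/2)}\,
\frac{\Gamma((a\zeta+d)/2)}{\prod\Gamma((a_j\zeta+1)/2)}
\int_{S^{d-1}}Q(v)^\zeta\,d\sigma(v).
\]
By Stirling's formula, the second fraction is asymptotic to a constant multiple
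of
\[
\zeta^{(d-1)/2}\Big(a^a\prod a_j^{-a_j}\Big)^{\zeta/2},
\]
uniformly as $|\zeta|\to\infty$ in the closed right half-plane. Since
\[
M=\Big(a^a\prod a_j^{-a_j}\Big)^{1/2}\max_{S^{d-1}}Q,
\]
it follows that
\[
|F(\zeta)M^{-\zeta}|\leq C\,(1+|\zeta|)^{(d-1)/2}
\qquad(\operatorname{Re}\zeta\geq0).
\]
Together with (\ref{axis}), the Phragm\'en--Lindel\"of theorem shows that
$|F(\zeta)M^{-\zeta}|\leq1$ in the whole half-plane. In particular,
$F(1)\leq M$.

Suppose that $F(1)=M$. By the maximum principle, $F(\zeta)=M^\zeta$ identically,
so $|F(it)|=1$ for all real $t$. Then (\ref{pars}) implies that
$G_{\{j,k\}}(ia_1t,\dots,ia_nt)=0$ for all $j\neq k$ and $t\neq0$. Letting
$t\to0$, we get
\[
0=\E\sgn(X_jX_k)=\frac2\pi\arcsin\la u_j,u_k\ra .
\]
Thus the vectors are orthonormal.

\medskip
\emph{The case $\K=\C$.} Identify $\C^d$ with $\R^{2d}$, so that $\sqrt2Z$ is a
standard real Gaussian vector. For a vector of phases $\theta$, the unit vectors
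$e^{i\theta_j}u_j\in\R^{2d}$ define the real Gaussian variables
\[
Y_j=\sqrt2\,\operatorname{Re}(e^{-i\theta_j}X_j).
\]
The maximum belonging to this real system is at most $M$, because
$|\operatorname{Re}\la v,e^{i\theta_j}u_j\ra|\leq|\la v,u_j\ra|$. By the real
case,
\begin{equation}\label{phases}
\E\prod|Y_j|^{a_j}\leq M\prod\E|Y_j|^{a_j}.
\end{equation}
The average of $|Y_j|^{a_j}$ over $\theta_j$ is $\lambda_j|X_j|^{a_j}$, where
$\lambda_j>0$ depends only on $a_j$. Since $\E|Y_j|^{a_j}$ does not depend on
$\theta$, it equals $\lambda_j\E|X_j|^{a_j}$. Averaging (\ref{phases}) over
$\theta$ and dividing by $\prod\lambda_j$ gives the required inequality.

If $\la u_j,u_k\ra\neq0$ for some $j\neq k$, then for almost every $\theta$ the
real system is not orthonormal. Hence (\ref{phases}) is strict for almost every
$\theta$, and so is its average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
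Take $a_1=\dots=a_n=2$ in Theorem~\ref{moments}. Then $M=r_\K(A)$, and so
\[
\E\prod|X_j|^2\leq r_\K(A),
\]
with strict inequality unless $A=I$. For $\K=\C$, the left hand side is $\per A$
by (\ref{wick}). For $\K=\R$, it is at least $\per A$: the orthogonal projection
of $\prod X_j$ onto the $n$th Wiener chaos is the Wick product of the $X_j$,
whose second moment is $\per A$ (see \cite[Chapter~3]{janson}). Finally,
$\per I=r_\K(I)=1$.
\end{proof}

\section{Pate's conjecture}\label{patesec}

Away from the identity matrix, the strict inequality in Theorem~\ref{main}
implies (\ref{pate}) for large $k$. Near the identity we use Lieb's inequality
\cite{lieb}: the permanent of a partitioned positive semi-definite matrix is at
least the product of the permanents of its diagonal blocks.

\begin{proof}[Proof of Corollary~\ref{patecor}]
The cases $n=1$ and $A_{jj}=0$ are trivial. By homogeneity, we may therefore
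assume that $n\geq2$ and that all diagonal entries of $A$ are $1$. Put
\[
p_k(A)=\big(\per(A\otimes J_k)/(k!)^n\big)^{1/k},\qquad
\rho=\max_{j\neq l}|A_{jl}|,\qquad m=2\cdot n!\,.
\]
We have to show that $p_k(A)\geq\per A$.

First let $\rho\leq1/m$. Every permutation other than the identity uses at least
two off-diagonal entries, so $\per A\leq1+n!\,\rho^2$. Apply Lieb's inequality
to $A\otimes J_k$, keeping one $2k\times2k$ block that corresponds to an entry
of modulus $\rho$, and $n-2$ blocks equal to $J_k$. This gives
\[
p_k(A)^k\geq\sum_{j=0}^k\binom kj^2\rho^{2j}
=\frac1{2\pi}\int_0^{2\pi}|1+\rho e^{it}|^{2k}\,dt .
\]
The $k$th root of the right hand side is non-decreasing in $k$. Hence for
$k\geq m$, using $m^2\rho^2\leq 1$,
\[
p_k(A)\geq(1+m^2\rho^2)^{1/m}\geq1+\frac{m\rho^2}2\geq\per A .
\]

The matrices with $\rho\geq1/m$ form a compact set, on which $r_\C(A)/\per A$ is
continuous. By Theorem~\ref{main}, this ratio is at least $1+\varepsilon$ there,
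for some $\varepsilon=\varepsilon(n)>0$. Apply the lower estimate of
Conjecture~\ref{ypconj} to $A\otimes J_k$, which is the Gram matrix of the
vectors $u_j$ repeated $k$ times each:
\[
\per(A\otimes J_k)\geq\frac{(nk)!}{n^{nk}}\,r_\C(A)^k .
\]
The multinomial expansion of $n^{nk}$ has at most $(nk+1)^n$ terms, the largest
of which is $(nk)!/(k!)^n$. Therefore
\[
p_k(A)\geq(nk+1)^{-n/k}\,r_\C(A)\geq(nk+1)^{-n/k}(1+\varepsilon)\per A ,
\]
and this exceeds $\per A$ once $k$ is large in terms of $n$.
\end{proof}

\section{Remarks}\label{rem}

For real vectors, (\ref{gpi}) and Theorem~\ref{moments} place the normalised
moment between two sharp bounds:
\[
1\leq\frac{\E\prod|X_j|^{a_j}}{\prod\E|X_j|^{a_j}}\leq M .
\]
The two ends of this chain form the weighted polarization inequality of
\cite{gop}. The proof of the upper bound does not use the lower one.

Theorem~\ref{main} can also be read as a statement about symmetric tensors. Let
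$\psi$ be the normalised symmetric product of $n$ unit vectors. Then some unit
vector $v$ satisfies
\[
|\la\psi,v^{\otimes n}\ra|^2\geq\frac{n!}{n^n},
\]
and the orthonormal systems are the only ones for which this cannot be improved.

The sign condition used for (\ref{axis}) is essential. If $X_1=X_2$ and
$t_1=-t_2\neq0$, then $\E|X_1|^{it_1}|X_2|^{it_2}=1$, while the product of the
two separate moments has modulus less than $1$.

Finally, we have not proved Conjecture~\ref{pateconj} for all $k$, and the
compactness argument gives no explicit value of $k_0(n)$. The full conjecture
would follow if, in the complex case, the function
\[
q\mapsto\bigg(\frac{\E\prod|X_j|^q}{\prod\E|X_j|^q}\bigg)^{1/q}
\]
were non-decreasing for $q>0$. Theorem~\ref{moments} shows that this function
never exceeds its limit at infinity.

\end{document}
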